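\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{\textsc{Theorem}}
\newtheorem{proposition}{\textsc{Proposition}}
\newcommand{\X}{\mathcal X}
\newcommand{\Con}{\mathcal C}
\newcommand{\D}{\mathbf y^{\mathcal D}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\SEP}{\mathrm{SEP}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

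\title{\bf Sharp Near Equivalence of Parallel Partial and Separable Cokriging for Multifidelity Computer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel partial (PP) cokriging emulates a multifidelity computer model without modeling correlation between output locations. It has been justified by a theorem asserting that it has the same predictive mean as separable cokriging under any prior on the spatial covariance. We show that this identity is false unless the prior excludes spatial correlation in the discrepancy, and we replace it by sharp bounds on mean squared prediction error that hold for any number of locations. For a nested design with a common input correlation, PP cokriging is within the factor $1+1/(m-2)$ of every separable emulator, where $m$ is the number of high-fidelity runs less the number of trend terms. We also treat unequal input correlations. For non-nested designs, we find the exact worst-case factor as a function of the spatial covariance matrices. The fully Bayesian PP emulator, with unknown scale and variance parameters, obeys this bound up to a relative error of order $\log(n/m)/m$, where $n$ counts all runs and $m$ measures the overlap between successive levels.
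\end{abstract}

\noindent{\it Keywords:} Autokrigeability; Autoregressive cokriging; High-dimensional output; Non-nested design; Seemingly unrelated regressions

\section{Introduction}

A storm surge simulator returns water levels at thousands of mesh nodes, and its most accurate version may be affordable for only a few dozen storms. An emulator must therefore draw on cheaper versions of the code. It must also do without a well-estimated spatial covariance matrix, because nodes far outnumber runs. Since flood hazard is largely assessed node by node, it is important to know how much accuracy at a single node is lost by ignoring that matrix.

Multifidelity emulation is commonly based on the autoregressive cokriging model of \citet{KO}, whose Bayesian analysis is developed by \citet{LG} and \citet{Ma20}. For one fidelity level, \citet{GB} show that their parallel partial (PP) emulator has the same predictive mean as the separable emulator of \citet{CO}. This is a Bayesian form of the geostatistical property of \emph{autokrigeability} \citep{Wack}. \citet{Ma22} introduce PP cokriging. Their Theorem~1 asserts that the identity persists across fidelity levels for nested designs, with unknown location-specific scale discrepancies and any prior on the spatial covariances, and that the predictive variances agree once the posterior mean of the marginal variance is matched. They add that nesting is not needed. \citet{GAR} state an autokrigeability result for given scale parameters, again including non-nested designs. \citet{MM} develop separable cokriging for nested designs with a fixed scale discrepancy, a case in which the identity of means does hold.

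Quantitative comparisons are available in other settings. \citet{Cleveland} bounds the loss from linear prediction with a wrong covariance by a condition number. \citet{ZC} and \citet{LW} compare kriging and cokriging for particular covariances and sampling schemes. \citet{CFW} bound the gain from cokriging when the outputs of one separable process are observed at different inputs. We know of no earlier bound on the loss of PP cokriging.

This article settles when the two emulators agree and gives sharp bounds for when they do not. Theorem~\ref{thm:exact} shows that the identity asserted by \citet{Ma22} fails for every proper prior that lets the discrepancy at the target location be correlated with the others. Theorem~\ref{thm:nested} shows that its practical conclusion nevertheless holds for nested designs, and finds the optimal constant. Theorem~\ref{thm:design} gives the exact worst-case loss over all designs, which need not vanish as runs are added. Theorem~\ref{thm:main} extends that bound to the fully Bayesian PP emulator.

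Section~\ref{sec:model} sets out the two emulators, and Section~\ref{sec:results} states the results. Section~\ref{sec:surge} relates them to the storm surge design, and Section~\ref{sec:disc} discusses their limits. The theorems are proved in the Supplementary Material that follows the references.

\section{Multifidelity Emulation with High-Dimensional Output}\label{sec:model}

\subsection{The Separable and PP Cokriging Emulators}

There are $s\ge2$ fidelity levels and $N$ spatial coordinates. The outputs $\by_t(\bx)\in\mathbb R^N$ follow
\begin{equation}\label{eq:model}
\by_1(\bx)=\bd_1(\bx),\qquad \by_t(\bx)=\Gamma_{t-1}\by_{t-1}(\bx)+\bd_t(\bx),\quad t=2,\ldots,s,
\end{equation}
where $\Gamma_t=\diag(\gamma_{t,1},\ldots,\gamma_{t,N})$. The $\bd_t$ are independent Gaussian processes with means $\mathbf B_t^\top\bh(\bx)$ and covariances $r_t(\bx,\bx')\bS_t$. Here $\bh$ is a vector of $q$ basis functions and $\bS_t$ is positive definite. As in Theorem~1 of \citet{Ma22}, the kernels $r_t$ are held fixed. They are strictly positive definite and need not have unit diagonal.

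Level $t$ is run on a set $\X_t$ of $n_t$ inputs, on which $\bh$ has rank $q$, and $\D$ denotes all the data. The design is \emph{nested} if $\X_s\subset\cdots\subset\X_1$. We put
\[
n=\sum_{t=1}^s n_t,\qquad m=\min_{2\le t\le s}|\X_{t-1}\cap\X_t|-q,
\]
so that $m=n_s-q$ for a nested design. The target is $y_{s,j}(\bx_0)$, for a fixed coordinate $j$ and an input $\bx_0\notin\X_s$. An omitted coordinate index always means $j$; thus $y_t=y_{t,j}$ and $\gamma_t=\gamma_{t,j}$. We write $\sigma_t^2=\bS_t^{jj}$.

A \emph{separable emulator} is the posterior predictive distribution under \eqref{eq:model}, with a flat prior on the $\mathbf B_t$ and any prior on $(\Gamma,\bS)$ for which the predictive mean exists. \citet{Ma22} take the prior on $\Gamma$ to be flat. The \emph{PP emulator} uses only the data at coordinate $j$, with flat priors on the trend and scale parameters and the prior $\prod_t\sigma_t^{-2}$ on the variances.

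\subsection{Contrasts and Prediction Error}

For a finitely supported weight vector $f$ on the input space, write $f(y)=\sum_{\bx}f_{\bx}y(\bx)$. Let $1_{\bx}$ be the unit weight at $\bx$. We call $f$ a \emph{contrast} if $f(\bh)=\mathbf 0$, and $\Con(\mathcal A)$ denotes the space of contrasts supported on $\mathcal A$. Each kernel gives an inner product $\langle f,g\rangle_t=\sum f_{\bx}g_{\bx'}r_t(\bx,\bx')$. The disparity between the kernels is measured by
\begin{equation}\label{eq:K}
K=\max_{t,k}\ \max_{f,g}\ \frac{\|f\|_t^2\,\|g\|_k^2}{\|f\|_k^2\,\|g\|_t^2}\ \in[1,\infty),
\end{equation}
where $f,g$ range over nonzero contrasts on $\X_*=\{\bx_0\}\cup\X_1\cup\cdots\cup\X_s$. A common kernel gives $K=1$. For product Mat\'ern correlations with smoothness $\nu$ and ranges $\phi_{t,i}$, each factor has spectral density proportional to $(2\nu/\phi_{t,i}^2+\omega^2)^{-\nu-1/2}$. Hence, whatever the design,
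\begin{equation}\label{eq:matern}
K\le\max_{t,k}\prod_i\max(\phi_{t,i}/\phi_{k,i},\ \phi_{k,i}/\phi_{t,i})^{2\nu+1}.
\end{equation}

Fix true parameter values in \eqref{eq:model}. Let $R^{\PP}$ and $R^{\SEP}$ be the mean squared errors of the two predictive means. Let $v^{\SEP}$ be the error variance of the best linear unbiased predictor (BLUP) that knows the true $(\Gamma,\bS)$, and let $v^{\PP}$ be the same quantity when only coordinate $j$ is used.

We recall three standard facts. The mean of $\by_t$ is $\mathbf M_t^\top\bh$ with $\mathbf M_1=\mathbf B_1$ and $\mathbf M_t=\mathbf M_{t-1}\Gamma_{t-1}+\mathbf B_t$, so the prior is flat in the $\mathbf M_t$. First, integrating them out leaves the likelihood of the \emph{data contrasts} $f(y_{t,k})$, $f\in\Con(\X_t)$ \citep{Harville}. Second, given $(\Gamma,\bS)$, the predictive distribution is normal with the BLUP as its mean and the BLUP error variance as its variance. Third, the error of the true BLUP is independent of the data contrasts. Two linear unbiased predictors differ by a combination of data contrasts, so a predictive mean differs from the true BLUP by a function of these contrasts. As in \citet{KH}, for either emulator and its corresponding BLUP,
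\begin{equation}\label{eq:pyth}
R=v+E(\text{predictive mean}-\text{BLUP})^2 .
\end{equation}
In particular $R^{\SEP}\ge v^{\SEP}$. An upper bound on $R^{\PP}/v^{\SEP}$ therefore compares PP cokriging with every separable emulator at once.

\subsection{Prediction with Nested Design}

Let $\lambda_t$ be the universal kriging weights for $\bx_0$ on $\X_t$ under $r_t$. Then $f_t=1_{\bx_0}-\lambda_t$ is a contrast that is $\langle\cdot,\cdot\rangle_t$-orthogonal to $\Con(\X_t)$. Put $c_t=\|f_t\|_t^2$ and $m_t=n_t-q$. For a nested design, apply a $\langle\cdot,\cdot\rangle_t$-orthonormal basis of $\Con(\X_t)$ to $y_{t,k}$, $y_{t-1,k}$ and $\delta_{t,k}$ to obtain $\bz_{t,k},\bw_{t,k},\be_{t,k}\in\mathbb R^{m_t}$. For $t\ge2$,
\begin{equation}\label{eq:sur}
\bz_{t,k}=\gamma_{t-1,k}\bw_{t,k}+\be_{t,k},\qquad \Cov(\be_{t,k},\be_{t,l})=\bS_t^{kl}\,\mathbf I .
\end{equation}
The next recursion is that of \citet{Ma20}, written for a general prior.

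\begin{proposition}\label{prop}
Let the design be nested and the priors on $(\Gamma_{t-1},\bS_t)$ be independent across levels. Whenever the moments involved exist, the predictive mean and variance of $y_t(\bx_0)$ satisfy $\hat y_1=\lambda_1(y_1)$, $\hat v_1=c_1E[\sigma_1^2\mid\D]$ and, with $\hat a_t=\hat y_{t-1}-\lambda_t(y_{t-1})$,
\begin{align*}
\hat y_t&=\lambda_t(y_t)+E[\gamma_{t-1}\mid\D]\,\hat a_t,\\
\hat v_t&=E[\gamma_{t-1}\mid\D]^2\,\hat v_{t-1}+\Var[\gamma_{t-1}\mid\D]\,(\hat a_t^2+\hat v_{t-1})+c_tE[\sigma_t^2\mid\D].
\end{align*}
\end{proposition}
\begin{proof}
We have $y_t(\bx_0)=\lambda_t(y_t)+\gamma_{t-1}\{y_{t-1}(\bx_0)-\lambda_t(y_{t-1})\}+f_t(\delta_t)$. The likelihood factorizes over levels, so $(\Gamma_{t-1},\bS_t,f_t(\delta_t))$ is a posteriori independent of $y_{t-1}(\bx_0)$. Given $\D$, $\Gamma$ and $\bS$, the last term is $\mathcal N(0,c_t\sigma_t^2)$.
\end{proof}

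From now on hats refer to the PP emulator. Its posterior means of $\gamma_{t-1}$ and $\sigma_t^2$ are
\[
\hat\gamma_{t-1}=\frac{\bw_t^\top\bz_t}{|\bw_t|^2},\qquad
\hat\sigma_t^2=\frac{|\bz_t-\hat\gamma_{t-1}\bw_t|^2}{m_t-3}\quad(t\ge2),\qquad
\hat\sigma_1^2=\frac{|\bz_1|^2}{m_1-2},
\]
and its posterior variance of $\gamma_{t-1}$ is $\hat\sigma_t^2/|\bw_t|^2$. A point prior at the true parameters gives the BLUP $y_t^*$, with error variance $v_t=\gamma_{t-1}^2v_{t-1}+\sigma_t^2c_t$, where $v_1=\sigma_1^2c_1$. Thus $v^{\PP}=v^{\SEP}=v_s$ for nested designs.

\section{Comparison of PP Cokriging and Separable Cokriging}\label{sec:results}

\subsection{Failure of Exact Equivalence}

Equation \eqref{eq:sur} is a system of seemingly unrelated regressions \citep{Zellner}, because each coordinate has its own regressor. The proof in \citet{Ma22} uses the matrix-normal posterior that would apply if all coordinates shared one design matrix.

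The following data show the effect. Take $s=2$, $m\ge4$, a flat prior on $\Gamma_1$, and
\[
\bw_{2,j}=(1,1,0,\ldots,0)^\top,\qquad \bz_{2,j}=(-1,1,*,\ldots,*)^\top,
\]
\[
\bw_{2,k}=(1,0,0,\ldots,0)^\top,\qquad \bz_{2,k}=(*,0,*,\ldots,*)^\top\quad(k\ne j),
\]
where the starred entries are arbitrary. Then $\hat\gamma_1=0$. Given $\bS_2$, let $\rho^2=1-1/\{\bS_2^{jj}(\bS_2^{-1})^{jj}\}$ be the squared multiple correlation of coordinate $j$ with the rest. After the other scale parameters are integrated out, the first row of \eqref{eq:sur} is an observation $-1$ of $\gamma_1$ with variance $\sigma_2^2$. The second row is an observation $+1$ with variance $\sigma_2^2(1-\rho^2)$. Hence
\[
\gamma_1\mid\D,\bS_2\sim\mathcal N\bigl(\bar\gamma,\ \sigma_2^2(1-\bar\gamma)/2\bigr),\qquad \bar\gamma=\rho^2/(2-\rho^2).
\]
For any prior on $\bS$, proper or not, the two predictive means differ by $\hat a_2E[\bar\gamma\mid\D]$. For a point prior with $\sigma_t^2=\hat\sigma_t^2$, which meets the variance-matching condition of \citet{Ma22}, the predictive variances differ by $\bar\gamma^2\hat v_1-\bar\gamma\hat\sigma_2^2(\hat a_2^2+\hat v_1)/2$. Both differences are nonzero when $\hat a_2\neq0$ and $\rho^2$ is small and positive. Both parts of their theorem thus fail. The failure for the mean is not confined to special data.

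\begin{theorem}\label{thm:exact}
Let the design be nested, with $m\ge3$ and $\lambda_1\ne\lambda_2$. Give $\Gamma$ a flat prior and $\bS_1,\ldots,\bS_s$ independent proper priors. The following are equivalent:
\begin{enumerate}
\item For Lebesgue-almost every data set, the separable and PP predictive means of $y_{t,j}(\bx_0)$ agree at every level $t$.
\item With prior probability one, $\bS_t^{jk}=0$ for all $t\ge2$ and $k\ne j$.
\end{enumerate}
\end{theorem}

The condition $\lambda_1\ne\lambda_2$ only excludes the case $\hat a_2\equiv0$, in which $\gamma_1$ does not enter the predictive mean.

\subsection{Near Equivalence with Nested Design}

What survives for nested designs is near equivalence in mean square, uniformly in the number of locations and in all parameters. Throughout, $C$ depends only on $s$ and on an upper bound for $K$.

\begin{theorem}\label{thm:nested}
Let the design be nested, with $m=n_s-q\ge3$.
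\begin{enumerate}
\item If $s=2$ or $K=1$, then for all $N$, $\Gamma$ and $\bS$,
\[
R^{\PP}\le\Bigl(1+\frac K{m-2}\Bigr)v^{\SEP}.
\]
\item For any $s$ and $K$, and all $m\ge C$, $N$, $\Gamma$ and $\bS$,
\[
R^{\PP}\le\Bigl(1+\frac K{m-2}+\frac C{m^2}\Bigr)v^{\SEP},\qquad
E\Bigl(\frac{\hat v_s}{v^{\SEP}}-1\Bigr)^2\le\frac Cm .
\]
\item For every $s\ge2$, $N\ge2$, $m\ge3$ and $K\ge1$, there are a design and kernels giving equality in part 1. For these, $R^{\PP}/R^{\SEP}$ comes arbitrarily close to $1+K/(m-2)$, for suitable $\bS$, with a flat prior on $\Gamma$ and a point prior on $\bS$.
\item For $s=3$ and every $m\ge3$, the inequality in part 1 fails for some kernels. The remainder in part 2 therefore cannot be dropped in general.
\end{enumerate}
\end{theorem}

By \eqref{eq:pyth}, parts 1 and 2 also bound the mean squared distance between the PP mean and the known-parameter separable mean. For $s=2$, $K=1$ and $q=1$, the factor is $(n_2-2)/(n_2-3)$, which is the classical loss from estimating one control variate coefficient \citep{LavW}. With a common kernel, further levels do not increase it.

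\subsection{Near Equivalence with Non-Nested Design}

Without nesting, spatial correlation matters even when all parameters are known. In this subsection all true $\gamma_{t,k}$ are nonzero. Let $\mathbf D_t=\Gamma_t\cdots\Gamma_{s-1}$, with $\mathbf D_s=\mathbf I$. Then $\bA_t=\mathbf D_t\bS_t\mathbf D_t$ is the spatial covariance that level $t$ contributes to $\by_s$. Put $\bar\bA_t=\bA_t/\bA_t^{jj}$ and
\begin{equation}\label{eq:kappa}
\kappa=\min_{\bu\in\mathbb R^N:\,u_j=1}\ \max_{1\le t\le s}\ \bu^\top\bar\bA_t^{-1}\bu .
\end{equation}
Each quadratic form in \eqref{eq:kappa} has constrained minimum one, attained only at the $j$th column of $\bar\bA_t$. So $\kappa\ge1$, with equality exactly when these columns coincide, which is the classical condition for autokrigeability \citep{Wack}.

Let $\tilde\X_t=\X_t\cup\cdots\cup\X_s$ be the augmented nested design of \citet{Ma22}. Let $\tilde\lambda_t$ and $\tilde c_t$ be the analogues of $\lambda_t$ and $c_t$ on it, and put $\tilde v=\sum_t\bA_t^{jj}\tilde c_t$.

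\begin{theorem}\label{thm:design}
The following hold for all $s$, $N$, $\Gamma$ and $\bS$.
\begin{enumerate}
\item For every design and all kernels, $v^{\PP}\le\kappa\,v^{\SEP}$.
\item For every $\varepsilon>0$ and $\nu>0$ there is $K_0$ such that, for all large $m$, some design in $[0,1]^s$ with this value of $m$ and $n=s(m+2)$ has $v^{\PP}\ge(\kappa-\varepsilon)v^{\SEP}$. Here $\bh\equiv1$, and the kernels are product Mat\'ern correlations of smoothness $\nu$ with $K\le K_0$.
\item For every design and all kernels, $v^{\SEP}\ge\tilde v$. If $N\ge s$ and $\bh$ has rank $q$ on each $\X_{t-1}\cap\X_t$, then $\tilde v$ is the infimum of $v^{\SEP}$ over all $\bS$ with the given $\sigma_1^2,\ldots,\sigma_s^2$.
\end{enumerate}
\end{theorem}

Thus $\kappa$ is the exact worst-case loss for given spatial covariances. Under the conditions of part 3, $v^{\PP}/\tilde v$ is the exact worst-case loss for a given design and kernels. As an example, take $s=N=2$, $\Gamma_1=\mathbf I$, unit variances, and spatial correlations $\rho_1,\rho_2$. For $\bu=(1,x)^\top$ the two forms are $1+(x-\rho_t)^2/(1-\rho_t^2)$, so
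\[
\kappa=1+\Biggl(\frac{\rho_1-\rho_2}{\sqrt{1-\rho_1^2}+\sqrt{1-\rho_2^2}}\Biggr)^2 .
\]
This is about $1.09$ at $(0.9,0.5)$, and it is unbounded when $\rho_1=-\rho_2\to1$. The exact predictive mean therefore depends on $\bS$ even for known $\Gamma$. The $\bS$-free non-nested formulas of \citet{Ma22} and \citet{GAR} arise from imputing the missing low-fidelity runs without conditioning on the higher-level data.

Our main result concerns the exact PP posterior, in which the scale and variance parameters are unknown and no closed form is available.

\begin{theorem}\label{thm:main}
For every design with $m\ge1$ and $m\ge C\log(n/m)$, the PP posterior is almost surely proper and $v^{\PP}\le R^{\PP}\le\{1+C\log(n/m)/m\}\,v^{\PP}$. Consequently, for all $N$, $\Gamma$ and $\bS$, and every separable emulator,
\begin{equation}\label{eq:main}
R^{\PP}\le\min\Bigl(\kappa,\frac{v^{\PP}}{\tilde v}\Bigr)\Bigl\{1+C\,\frac{\log(n/m)}m\Bigr\}R^{\SEP}.
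\end{equation}
\end{theorem}

By part 2 of Theorem~\ref{thm:design}, applied to the separable emulator that knows its parameters, $\kappa$ cannot be replaced by a smaller number for any $(\Gamma,\bS)$. When the shared runs are a fixed fraction of all runs, the relative error is $O(1/m)$. This order is optimal by part 3 of Theorem~\ref{thm:nested}.

\section{Implications for the Storm Surge Design}\label{sec:surge}

The study of \citet{Ma22} has $s=2$, $q=1$ and $N=9{,}284$. It uses 200 low-fidelity and 60 high-fidelity runs, with 50 inputs in common. By Theorem~\ref{thm:design}, when parameters are known, spatial modeling can gain no more at any location than would be gained by making the ten missing low-fidelity runs. That gain, $v^{\PP}/\tilde v$, involves only parameters that PP cokriging already estimates.

If those ten inexpensive runs were made, Theorem~\ref{thm:nested} would give $R^{\PP}\le(1+K/57)R^{\SEP}$ at every location and every new storm. With common range parameters the excess is below $1.8\%$. With different ranges, $K$ can be computed from \eqref{eq:K} as a ratio of generalized eigenvalues, and it may be large.

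\section{Discussion}\label{sec:disc}

Other locations help to predict a given location in two ways: they carry information about its scale discrepancy, and about its missing low-fidelity runs. For bounded $K$, the first effect has relative size $O(1/m)$. The second is governed by $\kappa$ and is removed by nesting the design.

The risk bounds assume the Gaussian model \eqref{eq:model}, fixed kernels and a common trend basis, and they concern one location at a time. Spatial aggregates do require the cross-covariance for their uncertainty \citep{MM}. We have not made the constants $C$ explicit, and we do not know whether the logarithm in \eqref{eq:main} is needed when $n/m$ is unbounded.

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proof of Theorem~\ref{thm:exact}}

We express the posterior mean as a regression on residuals, as in the characterization theorems of \citet{KLR}.

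\textbf{Step 1: Representation and existence.} Fix $t\ge2$ and nonzero regressors $\bw_k=\bw_{t,k}$. Draw $\bS_t$ from its prior and the errors $\be_k=\be_{t,k}$ from \eqref{eq:sur}. Let $\mathcal R$ be the collection of projections of $\be_k$ onto $\bw_k^\perp$, $k=1,\ldots,N$. These are the least squares residuals, and they have a positive density. Put
\[
U=\bw_j^\top\be_j/|\bw_j|=|\bw_j|(\hat\gamma_{t-1}-\gamma_{t-1}).
\]
Varying $\gamma_{t-1,k}$ translates $\be_k$ along $\bw_k$. Since the prior on $\Gamma$ is flat, the posterior law of $(U,\bS_t)$ is its conditional law given $\mathcal R$. Thus
\begin{equation}\label{eq:pitman}
E[\gamma_{t-1}\mid\D]=\hat\gamma_{t-1}-E[U\mid\mathcal R]/|\bw_j| .
\end{equation}
For a unit vector $\bb\perp\bw_j$, the variable $V=\bb^\top\be_j$ is a function of $\mathcal R$. Given $\bS_t$, $U$ and $V$ are independent $\mathcal N(0,\sigma_t^2)$. Hence $E[(|U|+\sigma_t)1\{|V|\le r\}]\le2r$ for every $r>0$, and $\gamma_{t-1}$ and $\sigma_t$ have finite posterior means almost everywhere. The same holds for $\sigma_1$, with $V$ an entry of $\bz_1$. So all predictive means exist almost everywhere.

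Under statement 2, $U$ is centered and independent of $\mathcal R$ given $\bS_t$. Statement 1 then follows from \eqref{eq:pitman} and Proposition~\ref{prop}.

\textbf{Step 2: Reduction of the converse.} We claim that $\hat a_t\ne0$ almost everywhere. This holds for $\hat a_2=(\lambda_1-\lambda_2)(y_1)$. For $t\ge3$,
\begin{equation}\label{eq:arec}
\hat a_t=(\lambda_{t-1}-\lambda_t)(y_{t-1})+\hat\gamma_{t-2}\hat a_{t-1}
=\bigl(\mathbf d+\hat a_{t-1}\bw_{t-1}/|\bw_{t-1}|^2\bigr)^\top\bz_{t-1},
\end{equation}
where $\mathbf d$ is the coordinate vector of $\lambda_{t-1}-\lambda_t\in\Con(\X_{t-1})$. The coefficient of $\bz_{t-1}$ depends only on levels below $t-1$. It is nonzero when $\hat a_{t-1}\neq0$ and $\bw_{t-1}$ is not a multiple of $\mathbf d$, which proves the claim by induction. Statement 1 therefore implies that, for each $t\ge2$ and almost all regressors, $E[U\mid\mathcal R]=0$ almost surely.

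\textbf{Step 3: A test function.} Fix $k\ne j$ and such regressors, with $\bw_j$ and $\bw_k$ neither parallel nor orthogonal. In their span, choose unit vectors $\bb\perp\bw_j$ and $\bb'\perp\bw_k$, with signs such that $\bb'=\alpha\bw_j/|\bw_j|+\beta\bb$ and $\alpha,\beta>0$. Then $V=\bb^\top\be_j$ and $T=\bb'^\top\be_k$ are functions of $\mathcal R$. Given $\bS_t$, the variable $T$ equals $\theta(\alpha U+\beta V)$ plus independent, centered, nondegenerate normal noise, where $\theta=\bS_t^{jk}/\sigma_t^2$. So
\[
P(|T|\le1\mid U,V,\bS_t)=F(|\theta|\,|\alpha U+\beta V|),
\]
where $F$, which depends on $\bS_t$, is strictly decreasing on $[0,\infty)$.

Let $\psi=\operatorname{sign}(V)1\{|V|\le1,|T|\le1\}$. By Step 1, $U\psi$ is integrable. Averaging over the signs of $U$ and $V$ gives
\[
E[U\psi\mid\bS_t]=\tfrac12E\Bigl[|U|1\{|V|\le1\}\Bigl\{F\bigl(|\theta|(\alpha|U|+\beta|V|)\bigr)-F\bigl(|\theta|\bigl|\alpha|U|-\beta|V|\bigr|\bigr)\Bigr\}\Bigm|\bS_t\Bigr].
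\]
This is zero if $\theta=0$ and strictly negative otherwise. But $E[U\psi]=0$ by Step 2. Hence $\bS_t^{jk}=0$ with prior probability one. \qed

\section{Proof of Theorem~\ref{thm:nested}}

Put $\Delta_t=\hat y_t-y_t^*$, $\ell_t=\hat a_t/|\bw_t|$ and $U_t=\bw_t^\top\be_t/(\sigma_t|\bw_t|)$. The variable $U_t$ is standard normal and independent of the levels below $t$. Proposition~\ref{prop} gives $\Delta_1=0$ and
\begin{equation}\label{eq:Delta}
\Delta_t=\gamma_{t-1}\Delta_{t-1}+\sigma_tU_t\ell_t,\qquad
E\Delta_t^2=\gamma_{t-1}^2E\Delta_{t-1}^2+\sigma_t^2E\ell_t^2 .
\end{equation}
Compare this with the recursion for $v_t$ and use \eqref{eq:pyth}. It follows that
\begin{equation}\label{eq:suff}
\text{if } E\ell_t^2\le\epsilon c_t \text{ for all } t\ge2,\quad\text{then } R^{\PP}\le(1+\epsilon)v_s .
\end{equation}

\textbf{Step 1: Two levels.} The kernel of $y_{t-1}$ is a nonnegative combination of $r_1,\ldots,r_{t-1}$. So there is $b_t>0$ with
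\[
b_t\|f\|_t^2\le\Var f(y_{t-1})\le Kb_t\|f\|_t^2,\qquad f\in\Con(\X_*).
\]
In particular, $|\bw_t|^2$ is stochastically at least $b_t\chi^2_{m_t}$. Let $a_t^*=y_{t-1}^*-\lambda_t(y_{t-1})$, so that $\hat a_t=a_t^*+\Delta_{t-1}$. It is a combination of data contrasts, and so is independent of the BLUP error $y_{t-1}(\bx_0)-y_{t-1}^*$. The sum of these two variables is $f_t(y_{t-1})$. Hence
\begin{equation}\label{eq:budget}
\Var a_t^*+v_{t-1}\le Kb_tc_t .
\end{equation}
Reweighting the centered Gaussian law of $(a_t^*,\bw_t)$ by $e^{-u|\bw_t|^2}$, $u>0$, gives a centered Gaussian law with smaller covariance. Thus $E[a_t^{*2}e^{-u|\bw_t|^2}]\le\Var(a_t^*)\,Ee^{-u|\bw_t|^2}$, a case of the inequality of \citet{Sidak}. Integrating over $u$ gives
\begin{equation}\label{eq:sidak}
E\frac{a_t^{*2}}{|\bw_t|^2}\le\Var(a_t^*)\,E|\bw_t|^{-2}\le\frac{Kc_t-v_{t-1}/b_t}{m_t-2}.
\end{equation}
Since $\hat a_2=a_2^*$, part 1 follows for $s=2$.

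\textbf{Step 2: Any number of levels with $K=1$.} After rescaling the kernels, all the inner products agree on contrasts. Choose an orthonormal basis of $\Con(\X_1)$ whose first $m_t$ elements span $\Con(\X_t)$ for each $t$. Applying it to $y_1,\ldots,y_s$ gives an $m_1\times s$ matrix with independent, identically distributed, centered Gaussian rows. Let $\tau_t^2$ be the variance in column $t$. The vectors $\bw_t$ and $\bz_t$ consist of the first $m_t$ entries of columns $t-1$ and $t$.

The contrast $\lambda_{k-1}-\lambda_k=f_k-f_{k-1}$ lies in $\Con(\X_{k-1})$, is orthogonal to $\Con(\X_k)$, and has squared norm $c_k-c_{k-1}$. So $d_k=(\lambda_{k-1}-\lambda_k)(y_{k-1})$ is linear in rows $m_k+1,\ldots,m_{k-1}$. By \eqref{eq:arec},
\[
\hat a_t=\sum_{k=2}^td_k\prod_{i=k}^{t-1}\hat\gamma_{i-1}.
\]
Changing the sign of those rows changes the sign of $d_k$, and preserves every other $d_l$, every $\hat\gamma_i$ and $|\bw_t|$. The cross terms in $E\ell_t^2$ therefore vanish. Also, $d_k$ is independent of the first $m_k$ rows. Hence
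\[
E\ell_t^2=\sum_{k=2}^t(c_k-c_{k-1})\,\tau_{k-1}^2I_{k,t},\qquad
I_{k,t}=E\Bigl[|\bw_t|^{-2}\prod_{i=k}^{t-1}\hat\gamma_{i-1}^2\Bigr].
\]
For $k<t$, apply a uniformly random orthogonal transformation to the first $m_{t-1}$ rows. This preserves the law of the matrix, and leaves the product in $I_{k,t}$ and $|\bz_{t-1}|$ unchanged. The vector $\bw_t$ consists of the first $m_t$ entries of $\bz_{t-1}$. By the inverse moment of a beta distribution, the average of $|\bw_t|^{-2}$ over the transformation is $|\bz_{t-1}|^{-2}(m_{t-1}-2)/(m_t-2)$. By the Cauchy--Schwarz inequality, $\hat\gamma_{t-2}^2|\bz_{t-1}|^{-2}\le|\bw_{t-1}|^{-2}$. Therefore
\[
(m_t-2)I_{k,t}\le(m_{t-1}-2)I_{k,t-1}\le\cdots\le(m_k-2)I_{k,k}=\tau_{k-1}^{-2}.
\]
Thus $E\ell_t^2\le(c_t-c_1)/(m_t-2)$, and \eqref{eq:suff} completes part 1.

\textbf{Step 3: The general bound.} In this step constants, and the lower bound on $m$, may also depend on an exponent $p\ge2$. Only finitely many exponents are needed. We show by induction on $t$ that $\|\Delta_t\|_{L^p}\le C\sqrt{v_t/m}$ for each $p$. Chi-squared moments give $\||\bw_t|^{-1}\|_{L^{2p}}\le C(b_tm)^{-1/2}$. By H\"older's inequality, the induction hypothesis and \eqref{eq:budget},
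\begin{equation}\label{eq:holder}
\Bigl\|\frac{\Delta_{t-1}}{|\bw_t|}\Bigr\|_{L^p}\le\frac Cm\sqrt{v_{t-1}/b_t},\qquad \|\ell_t\|_{L^p}\le C\sqrt{c_t/m}.
\end{equation}
Now \eqref{eq:Delta} closes the induction. Combining \eqref{eq:sidak} with \eqref{eq:holder}, and using Cauchy--Schwarz,
\[
E\ell_t^2\le\Biggl(\sqrt{\frac{Kc_t-v_{t-1}/b_t}{m-2}}+\frac Cm\sqrt{v_{t-1}/b_t}\Biggr)^2\le Kc_t\Bigl(\frac1{m-2}+\frac{C^2}{m^2}\Bigr).
\]
This gives the first inequality of part 2.

For the second, Proposition~\ref{prop} gives
\[
\hat v_t=\hat\gamma_{t-1}^2\hat v_{t-1}+\hat\sigma_t^2\bigl(c_t+\ell_t^2+\hat v_{t-1}/|\bw_t|^2\bigr).
\]
We show by induction that $\|\hat v_t-v_t\|_{L^p}\le Cv_t/\sqrt m$ for each $p$. Chi-squared moments give $\|\hat\sigma_t^2-\sigma_t^2\|_{L^p}\le C\sigma_t^2/\sqrt m$, which settles $t=1$. For $t\ge2$, we have $\hat\gamma_{t-1}-\gamma_{t-1}=\sigma_tU_t/|\bw_t|$. So \eqref{eq:budget}, \eqref{eq:holder} and the induction hypothesis give
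\[
\sqrt{v_{t-1}}\,\|\hat\gamma_{t-1}-\gamma_{t-1}\|_{L^p}\le C\sqrt{v_t/m},\qquad
\bigl\|\ell_t^2+\hat v_{t-1}/|\bw_t|^2\bigr\|_{L^p}\le Cc_t/m .
\]
By H\"older's inequality, the two terms of $\hat v_t$ are within $Cv_t/\sqrt m$ in $L^p$ of $\gamma_{t-1}^2v_{t-1}$ and $\sigma_t^2c_t$, respectively. This proves part 2.

\textbf{Step 4: Sharpness.} Take $\X_1=\cdots=\X_{s-1}=\X_s\cup\{\bx_0\}$, so that $v_s=\sigma_s^2c_s$ and both emulators know $y_{s-1}(\bx_0)$. Fix $r_s$, let $\psi(\bx)=\langle1_{\bx},f_s\rangle_s/\sqrt{c_s}$, and for $t<s$ put
\[
r_t(\bx,\bx')=r_s(\bx,\bx')+(K-1)\psi(\bx)\psi(\bx').
\]
Then \eqref{eq:K} equals $K$. For some $\tau>0$, $\bw_s\sim\mathcal N(\mathbf 0,\tau^2\mathbf I)$ is independent of $\hat a_s=f_s(y_{s-1})\sim\mathcal N(0,K\tau^2c_s)$. So $E\ell_s^2=Kc_s/(m-2)$, which is equality in part 1.

Let $\bS_s$ give correlation $\rho$ to coordinates $j$ and $k$, and no other correlations. Let $\vartheta$ be the angle between $\bw_{s,j}$ and $\bw_{s,k}$. With $\bS$ known and $\Gamma$ flat, the posterior mean of $\gamma_{s-1}$ is the generalized least squares estimate in \eqref{eq:sur}. Inverting its $2\times2$ information matrix gives
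\[
R^{\SEP}=v_s+\sigma_s^2E\Bigl[\ell_s^2\,\frac{1-\rho^2}{1-\rho^2\cos^2\vartheta}\Bigr].
\]
The law of $(\ell_s,\vartheta)$ does not depend on $\rho$, and $\cos^2\vartheta<1$ almost surely. By dominated convergence, $R^{\SEP}\to v_s$ as $\rho\to1$. Since $R^{\PP}$ does not depend on $\rho$, part 3 follows.

\textbf{Step 5: The remainder is needed.} Take $\X_2=\X_3\cup\{\bx_1\}$ and $\X_1=\X_2\cup\{\bx_0\}$, with $\bx_1$ a new input. Put $\gamma_1=\gamma_2=0$ and $\sigma_t=1$. Choose $f\in\Con(\X_3\cup\{\bx_0\})$ with weight one at $\bx_0$, and $g\in\Con(\X_2)$ with weight one at $\bx_1$. Every inner product on $\Con(\X_*)$ comes from a positive definite kernel. Let the three inner products agree on $\Con(\X_3)$ and make it orthogonal to the plane with basis $(g,f-g)$. On this plane, let their Gram matrices be
\[
\diag(\epsilon,1),\qquad\diag(1,\epsilon),\qquad Q/K_0 .
\]
Here $Q$ is a quadratic form that dominates the first two and has $Q(f)=1+2\epsilon$. It exists because $\|f\|_1^2=\|f\|_2^2=1+\epsilon$: take $Q(\alpha f+\beta g)=(1+2\epsilon)\alpha^2+L\beta^2$ with $L$ large. For $K_0$ large, $K\le K_0$.

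We have $f_3=f$, $f_2=f-g$, $c_3=(1+2\epsilon)/K_0$ and $\hat a_3=g(y_2)+\hat\gamma_1f_2(y_1)$. As $\epsilon\to0$, $\ell_3$ converges in law to
\[
\frac{Z}{|\bw|}+Z'\frac{\bw'^\top\bw}{|\bw'|^2|\bw|},
\]
where $Z,Z'\in\mathbb R$ and $\bw,\bw'\in\mathbb R^m$ are independent standard normal. This limit has second moment $(1+1/m)/(m-2)$. By Fatou's lemma, for small $\epsilon$,
\[
R^{\PP}/v_3=1+E\ell_3^2/c_3>1+K_0/(m-2)\ge1+K/(m-2).
\]
This proves part 4. \qed

\section{Proof of Theorem~\ref{thm:design}}

Replacing $\by_t$ by $\mathbf D_t\by_t$, we may assume that $\Gamma_t=\mathbf I$ and $\bS_t=\bA_t$. Consider a linear predictor $\sum_{l,k}\mu_{l,k}(y_{l,k})$, with $\mu_{l,k}$ supported on $\X_l$. Its error is $\sum_{t,k}g_{t,k}(\delta_{t,k})$, where
\[
g_{t,k}=1\{k=j\}\,1_{\bx_0}-\sum_{l\ge t}\mu_{l,k}.
\]
It is unbiased exactly when every $g_{t,k}$ is a contrast. Its mean squared error is then
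\begin{equation}\label{eq:mse}
\sum_t\operatorname{tr}(\bA_t\mathbf G_t),\qquad \mathbf G_t^{kl}=\langle g_{t,k},g_{t,l}\rangle_t ,
\end{equation}
and each $\mathbf G_t$ is positive semidefinite.

\textbf{Part 1.} Take the weights of the separable BLUP, and let $\bu$ attain \eqref{eq:kappa}. At each level $l$, apply the weights $\sum_ku_k\mu_{l,k}$ to coordinate $j$ alone. Since $u_j=1$, the new predictor has error weights $\sum_ku_kg_{t,k}$, so it is unbiased. The inequality $\bu^\top\bar\bA_t^{-1}\bu\le\kappa$ is equivalent to $\bA_t^{jj}\bu\bu^\top\preceq\kappa\bA_t$. Therefore
\[
v^{\PP}\le\sum_t\bA_t^{jj}\,\bu^\top\mathbf G_t\bu\le\kappa\sum_t\operatorname{tr}(\bA_t\mathbf G_t)=\kappa\,v^{\SEP}.
\]

\textbf{Part 2.} For a probability vector $p$, let $\mathbf P(p)=(\sum_tp_t\bar\bA_t^{-1})^{-1}$. The function $\bu^\top\mathbf P(p)^{-1}\bu$ is convex in $\bu$ and linear in $p$, and the simplex is compact. The minimax theorem \citep{Sion} thus gives
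\[
\kappa=\max_p\ \min_{u_j=1}\bu^\top\mathbf P(p)^{-1}\bu=\max_p\ 1/\mathbf P(p)^{jj}.
\]
Fix $p$ with positive entries and $1/\mathbf P(p)^{jj}>\kappa-\varepsilon$.

Suppose first that the means are known, that $\bx_0=\mathbf 0$, and that the only data are $\by_s(\bx_1),\ldots,\by_s(\bx_s)$, where $\bx_t$ is the $t$th unit vector of $\mathbb R^s$. Give $r_t$ infinite range in every direction except the $t$th. Choose that range so that $r_t(\bx_0,\bx_t)=1-\theta/(2p_t\bA_t^{jj})$, with $\theta>0$ small. Then
\[
\mathbf n_t=\{\by_s(\bx_t)-\by_s(\bx_0)\}/\sqrt\theta=\{\bd_t(\bx_t)-\bd_t(\bx_0)\}/\sqrt\theta,\qquad t=1,\ldots,s,
\]
are independent $\mathcal N(\mathbf 0,\bar\bA_t/p_t)$. Their covariances with $\by_s(\bx_1)$ are $O(\sqrt\theta)$. The data are equivalent to $\by_s(\bx_1)$ and the differences $\mathbf n_t-\mathbf n_1$, and $\by_s(\bx_0)=\by_s(\bx_1)-\sqrt\theta\,\mathbf n_1$. As $\theta\to0$, therefore,
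\[
\theta^{-1}\Cov\{\by_s(\bx_0)\mid\text{data}\}\to\Cov(\mathbf n_1\mid\mathbf n_t-\mathbf n_1,\ t=2,\ldots,s)=\mathbf P(p).
\]
The same calculation for coordinate $j$ alone gives $(\sum_tp_t)^{-1}=1$. So the ratio of the two error variances exceeds $\kappa-\varepsilon$ for some small $\theta$. The joint covariance is nonsingular, so this remains true when the infinite ranges are replaced by large finite ones. Fix these ranges, and let $K_0$ be the right side of \eqref{eq:matern}.

Now let the constant means be unknown, and add $m+1$ common inputs to every level. Move these far from each other and from $\bx_0,\ldots,\bx_s$. Both BLUP variances converge to their values in the model where the added runs are independent replicates. There, each exceeds its known-mean value by a number between $0$ and $O(1/m)$, because the mean can be estimated by the average of the replicates. So for every large $m$, some finite placement has $v^{\PP}/v^{\SEP}>\kappa-\varepsilon$. Finally, translate the inputs and rescale inputs and ranges by a common factor to fit in $[0,1]^s$. This does not change \eqref{eq:matern}.

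\textbf{Part 3.} Adding runs cannot increase the BLUP variance, and on the nested design $(\tilde\X_t)$ this variance is $\tilde v$. Hence $v^{\SEP}\ge\tilde v$.

If $\bh$ has rank $q$ on $\mathcal A\cap\mathcal B$, then $\Con(\mathcal A\cup\mathcal B)=\Con(\mathcal A)+\Con(\mathcal B)$. Indeed, one can split a contrast between $\mathcal A$ and $\mathcal B$ and then transfer weights on the intersection to make both pieces contrasts. We may therefore write
\[
\tilde\lambda_t-\lambda_s=\sum_{l\ge t}f_l^{(t)},\qquad f_l^{(t)}\in\Con(\X_l).
\]
Since $N\ge s$, there are linearly independent $\bu_1,\ldots,\bu_s\in\mathbb R^N$ with $j$th entries equal to one. Choose $\bb_t$ with $\bb_t^\top\bu_{t'}=1\{t=t'\}$. The weights
\[
\mu_{l,k}=1\{l=s,\ k=j\}\,\lambda_s+\sum_{t\le l}b_{t,k}f_l^{(t)}
\]
are unbiased and satisfy $\sum_ku_{t,k}g_{t,k}=1_{\bx_0}-\tilde\lambda_t$. Take $\bar\bA_t=(1-\theta)\bu_t\bu_t^\top+\theta\mathbf I$, keeping $\bA_t^{jj}$ fixed. As $\theta\to0$, \eqref{eq:mse} tends to $\sum_t\bA_t^{jj}\tilde c_t=\tilde v$. \qed

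\section{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:pyth} and Theorem~\ref{thm:design}, it suffices to prove propriety and the upper bound on $R^{\PP}/v^{\PP}$. Only coordinate $j$ is involved. We control the posterior by Hellinger affinities, following the general method of \citet{IH}, in coordinates that make all constants uniform. Below, $C$ and $c>0$ depend only on $s$ and $K$ and may change from line to line. Since $n\ge2m$, the hypothesis allows us to assume $m\ge C$. Rescale the kernels so that $\|f\|_1^2\le\|f\|_t^2\le K\|f\|_1^2$ on $\Con(\X_*)$. This only rescales the $\sigma_t$ and does not alter the emulator.

\textbf{Step 1: Coordinates.} Let $\gamma_t,\sigma_t$ be the true values, and put $\tau_1=\sigma_1$ and $\tau_t^2=\gamma_{t-1}^2\tau_{t-1}^2+\sigma_t^2$. Write a general parameter as
\[
\sigma_t'=\sigma_te^{u_t},\qquad \gamma_{t-1}'=\gamma_{t-1}+\zeta_t\sigma_t/\tau_{t-1}.
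\]
The PP prior is Lebesgue measure in $\eta=(u_1,\ldots,u_s,\zeta_2,\ldots,\zeta_s)\in\mathbb R^p$, $p=2s-1$, and the truth is $\eta=0$. With $\zeta_1=0$, put
\[
\varrho^2=\sum_t(\sinh^2u_t+\zeta_t^2),\qquad \omega=1+\varrho .
\]
Then $|\eta|\le\varrho$. The function $\omega$ increases along rays from the origin and varies by a bounded factor on any unit cube.

Under $\eta$, the centered vector $(y_1,\ldots,y_s)^\top$ has the law of $\mathbf L_\eta\mathbf Z$, where $\mathbf L_\eta$ is lower triangular and the components of $\mathbf Z$ are independent processes with kernels $r_t$. Row $t$ of $\mathbf L_0$ has length $\tau_t$. The autoregression gives $\mathbf L_\eta^{-1}\mathbf L_0=\diag(e^{-u_t})(\mathbf I-\mathbf S)$, where row $t$ of $\mathbf S$ is $\zeta_t/\tau_{t-1}$ times row $t-1$ of $\mathbf L_0$, and the first row is zero. As $\mathbf S$ is nilpotent, the entries of $\mathbf M=\mathbf L_0^{-1}\mathbf L_\eta$ and $\mathbf M^{-1}$ are polynomials in the $\zeta_t$ and $e^{\pm u_t}$, with degrees and coefficients bounded in terms of $s$.

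Let $y^*_\eta$ be the BLUP under $\eta$, and $\xi_0=\{y_s(\bx_0)-y_0^*\}/\sqrt{v^{\PP}}$. Let $\bxi$ be a basis of the data contrasts, chosen so that $(\xi_0,\bxi)$ is standard normal under the truth. Its dimension is at most $n$. A linear combination of $(\xi_0,\bxi)$ with unit coefficient vector is a sum of contrasts $g_t\in\Con(\X_*)$ applied to the components of $\mathbf L_0^{-1}(y_1,\ldots,y_s)^\top$, with $\sum_t\|g_t\|_t^2=1$. Its variance under $\eta$ is
\[
\sum_k\Bigl\|\sum_t\mathbf M^{tk}g_t\Bigr\|_k^2 .
\]
This is at least $K^{-1}\|\mathbf M^{-1}\|^{-2}$, and it and its derivatives of order at most $p+1$ are bounded by $C\omega^C$. So the covariance matrix $\mathbf W_\eta$ of $(\xi_0,\bxi)$ satisfies, in operator norm,
\begin{equation}\label{eq:op}
\|\mathbf W_\eta^{-1}\|+\|\partial^\alpha\mathbf W_\eta\|\le C\omega^C,\qquad|\alpha|\le p+1 .
\end{equation}
The same bounds hold for its principal block $\mathbf V_\eta=\Cov_\eta(\bxi)$.

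\textbf{Step 2: Dependence of the BLUP on $\eta$.} We have $y_\eta^*-y_0^*=\sqrt{v^{\PP}}\,\ba_\eta^\top\bxi$, where $\ba_\eta=\mathbf V_\eta^{-1}\Cov_\eta(\bxi,\xi_0)$. Here $\ba_0=\mathbf 0$, and $|\partial^\alpha\ba_\eta|\le C\omega^C$ by \eqref{eq:op}. On a unit cube, the supremum of a smooth function is at most $C$ times the sum of the integrals of the absolute values of its derivatives of order at most $p$. Apply this to $\nabla(\ba_\eta^\top\bxi)$ and sum over cubes. For $C_1$ large enough, the variable $\Xi=\sup_\eta\omega^{-C_1}|\nabla(\ba_\eta^\top\bxi)|$ satisfies
\[
\|\Xi\|_{L^4}\le C\sum_{|\alpha|\le p+1}\int\omega^{-C_1}|\partial^\alpha\ba_\eta|\,d\eta\le C .
\]
Integrating along a ray gives $|\ba_\eta^\top\bxi|\le\Xi\varrho\,\omega^{C_1}$. Let $\Pi_\eta$ be the posterior density, whose existence is shown in Step 4. By \eqref{eq:pyth} and the Cauchy--Schwarz and Jensen inequalities,
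\begin{equation}\label{eq:reduce}
\frac{R^{\PP}}{v^{\PP}}-1=E\Bigl(\int\ba_\eta^\top\bxi\;\Pi_\eta\,d\eta\Bigr)^2\le C\Bigl(E\int\varrho^4\omega^{4C_1}\Pi_\eta\,d\eta\Bigr)^{1/2}.
\end{equation}

\textbf{Step 3: Affinity.} Let $\Lambda_\eta$ be the likelihood ratio of $\bxi$ under $\eta$ against the truth. The affinity $E\Lambda_\eta^{1/2}$ cannot decrease when $\bxi$ is replaced by a function of it. For $t\ge2$, apply $m$ contrasts on $\X_{t-1}\cap\X_t$, orthonormal for $\langle\cdot,\cdot\rangle_t$, to $y_{t-1}$ and $y_t$. Call the results $\bw$ and $\bz$. Under $\eta$, $\bz\mid\bw\sim\mathcal N(\gamma_{t-1}'\bw,\sigma_t'^2\mathbf I)$. The affinity between this conditional law and the true one is
\[
A(\bw)=(\cosh u_t)^{-m/2}\exp\Bigl\{-\frac{\zeta_t^2|\bw|^2}{4\tau_{t-1}^2(1+e^{2u_t})}\Bigr\}.
\]
By Cauchy--Schwarz, the affinity for $(\bw,\bz)$ is at most $\{EA(\bw)^2\}^{1/2}$. Under the truth, $\Cov(\bw)\succeq\tau_{t-1}^2\mathbf I/K$. Since $\cosh^2u\ge(1+e^{2u})/4$,
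\[
E\Lambda_\eta^{1/2}\le\Bigl[\cosh^2u_t\Bigl\{1+\frac{\zeta_t^2}{K(1+e^{2u_t})}\Bigr\}\Bigr]^{-m/4}\le\Bigl(1+\sinh^2u_t+\frac{\zeta_t^2}{4K}\Bigr)^{-m/4}.
\]
The same bound holds for $t=1$, using $m$ contrasts of $y_1$. Choosing the best $t$ gives
\begin{equation}\label{eq:aff}
E\Lambda_\eta^{1/2}\le(1+c_0\varrho^2)^{-m/4},\qquad c_0=1/(4sK).
\end{equation}

\textbf{Step 4: The posterior density.} Let $T=n+|\bxi|^2$. Since
\[
\log\Lambda_\eta=-\tfrac12\log\det\mathbf V_\eta-\tfrac12\bxi^\top(\mathbf V_\eta^{-1}-\mathbf I)\bxi,
\]
\eqref{eq:op} gives $\|\nabla^2\log\Lambda_\eta\|\le C\omega^CT$. Consider the ball of radius $c\,\omega^{-C}T^{-1/2}$ about $\eta$. On the half of it where the linear Taylor term is nonnegative, $\log\Lambda\ge\log\Lambda_\eta-1$. Hence
\begin{equation}\label{eq:ball}
\Lambda_\eta^\beta\le C\omega^CT^{p/2}\int\Lambda_{\eta'}^\beta\,d\eta',\qquad\beta\in\{\tfrac12,1\}.
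\end{equation}
For any fixed exponent $k$ and $m$ large, \eqref{eq:aff} shows that $\int\omega^k\Lambda_\eta^{1/2}d\eta<\infty$ almost surely. Multiplying \eqref{eq:ball} for $\beta=\frac12$ by $\Lambda_\eta^{1/2}$ gives the same conclusion for $\int\omega^k\Lambda_\eta\,d\eta$. Thus the posterior is proper and, by \eqref{eq:op}, the predictive mean exists.

Applying \eqref{eq:ball} with $\beta=1$, both at $\eta$ and at $0$, gives $\Pi_\eta\le C\omega^CT^{p/2}\min(1,\Lambda_\eta)$. Now $\min(1,\Lambda_\eta)^2\le\Lambda_\eta^{1/2}$ and $ET^p\le Cn^p$. By Cauchy--Schwarz and \eqref{eq:aff},
\begin{equation}\label{eq:post}
E\,\Pi_\eta\le C\omega^Cn^{p/2}(1+c_0\varrho^2)^{-m/8}.
\end{equation}

\textbf{Step 5: Conclusion.} Put $\epsilon^2=(16p/c_0)\log(n/m)/m$. The hypothesis on $m$ ensures $\epsilon\le1$, and then $(1+c_0\epsilon^2)^{-m/16}\le(n/m)^{-p/2}$. The region $\varrho\le\epsilon$ contributes at most $C\epsilon^4$ to the last expectation in \eqref{eq:reduce}. By \eqref{eq:post}, the region $\varrho>\epsilon$ contributes at most
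\[
Cm^{p/2}\int\varrho^4\omega^C(1+c_0\varrho^2)^{-m/16}d\eta
\le Cm^{p/2}\int_0^\infty r^{p+3}(1+c_0r^2)^{-m/32}dr\le Cm^{-2}.
\]
Here we changed variables from $u_t$ to $\sinh u_t$, using $du_t\le d(\sinh u_t)$, and used $\omega^C\le C(1+c_0\varrho^2)^{m/32}$ for large $m$. Since $m^{-2}\le C\epsilon^4$, \eqref{eq:reduce} gives $R^{\PP}/v^{\PP}-1\le C\log(n/m)/m$. \qed

\end{document}
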